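\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cW}{\mathcal{W}}

\title{Two short proofs on graph norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbe, Hladk\'y and Lee proved that the norm defined by a weakly norming graph is
neither uniformly convex nor uniformly smooth, and that a graph without isolated
vertices is (weakly) norming exactly when it is a disjoint union of copies of one
connected (weakly) norming graph.

We prove both theorems directly from the definitions. The first comes, with
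optimal constants, from the Kronecker powers of one $2\times2$ matrix. The second
comes from applying the triangle inequality to a block-diagonal matrix. No random
construction, H\"older-type inequality or subgraph domination is needed.
\end{abstract}

\maketitle

\section{Introduction}

The density of an even cycle measures how far a graph is from being
quasirandom~\cite{CGW}, and a suitable root of this density is a norm. Lov\'asz
asked which other graphs give rise to norms, and Hatami~\cite{Hat10} began their
systematic study. This note gives simpler proofs of the two theorems of Garbe,
Hladk\'y and Lee~\cite{GHL} on such norms.

All graphs are finite and simple, and $H$ always has at least one edge. Fix a
standard Borel space $\Omega$ with an atomless probability measure $\nu$. For a
symmetric measurable function $W\colon\Omega^2\to\mathbb R$, put
\[
  t(H,W):=\int_{\Omega^{V(H)}}\prod_{uv\in E(H)}W(x_u,x_v)\,d\nu^{\otimes V(H)} .
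\]
Let $\cW_H$ consist of those $W$ for which this integral converges absolutely,
with functions identified when they agree almost everywhere. On $\cW_H$ define
\[
  \|W\|_H:=|t(H,W)|^{1/e(H)}
  \qquad\text{and}\qquad
  \|W\|_{r(H)}:=t(H,|W|)^{1/e(H)} .
\]
The graph $H$ is \emph{(semi-)norming} if the first functional is a (semi-)norm,
and \emph{weakly norming} if the second is a norm. Our test functions are step
functions, so the proofs apply unchanged if only bounded $W$ are allowed.

\medskip

The first theorem concerns the shape of the unit ball.

\begin{theorem}[{\cite[Theorem~1.1]{GHL}}]\label{thm:uniform}
If $H$ is weakly norming, then $(\cW_H,\|\cdot\|_{r(H)})$ is neither uniformly
convex nor uniformly smooth.
\end{theorem}

For functions that need not be symmetric, this conclusion already appears in
Hatami's theory of hypergraph norms~\cite[Section~3]{Hat09}, which draws on
pseudorandomness. The proof in~\cite{GHL} uses two independent random graphons,
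four distributions of edge weights and a concentration estimate. We keep the idea
of a quasirandom test function, but take it to be a Sylvester--Hadamard matrix.
These matrices are a standard example in graph limit theory
(see~\cite[Example~10.9]{Jan}). Their densities form geometric progressions, so
there is nothing to estimate.

\medskip

The second theorem reduces the study of graph norms to connected graphs.

\begin{theorem}[{\cite[Theorem~1.2]{GHL}}]\label{thm:factor}
Let $\mathcal P$ be one of the properties `weakly norming', `seminorming' and
`norming'. Then $H$ has $\mathcal P$ if and only if its components with at least
one edge are pairwise isomorphic and have $\mathcal P$.
\end{theorem}

The original proof rests on Hatami's characterisation of these properties by a
H\"older-type inequality~\cite[Theorem~2.8]{Hat10}. It compares in turn the
average degrees, the edge counts and the isomorphism types of the components. The
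simplest earlier proof we know is due to Conlon and Lee~\cite[Lemma~2.4]{CL}, and
covers the wider class of dominating graphs. To give Theorem~\ref{thm:factor}, it
needs two outside results. One is that a weakly norming graph dominates its
subgraphs, which is deduced from the H\"older-type inequality. The other is
Lov\'asz's theorem on distinguishing graphs by homomorphism
counts~\cite[Theorem~5.29]{Lov}.

Our proof quotes neither result. The new point is to use the triangle inequality
only for \emph{direct sums} of matrices. The number of homomorphisms into a direct
sum factorises explicitly over the components of $H$, so a single line,
\eqref{eq:key} below, replaces the passage through the H\"older-type inequality
and domination. It also handles the three properties at once.

The remaining devices are borrowed. Amplification by tensor powers is how Hatami
proves his inequality in~\cite{Hat10}. That upper bounds for the components
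multiply to an equality is the observation of Conlon and Lee. Testing with an
identity matrix and then comparing monomials follows~\cite[Section~2.2]{Hat09}.
All these steps are carried out in full below.

\section{Convexity and smoothness}\label{sec:moduli}

We first recall the two quantities to be computed.

\begin{definition}
The \emph{moduli of convexity and smoothness} of a normed space are
\begin{align*}
 \mathfrak d(\varepsilon)&:=\inf\bigl\{1-\tfrac12\|x+y\| :
      \|x\|=\|y\|=1,\ \|x-y\|\ge\varepsilon\bigr\},\\
 \mathfrak s(\varepsilon)&:=\sup\bigl\{\tfrac12(\|x+y\|+\|x-y\|)-1 :
      \|x\|=1,\ \|y\|=\varepsilon\bigr\}.
\end{align*}
The space is \emph{uniformly convex} if $\mathfrak d(\varepsilon)>0$ for all
$\varepsilon\in(0,2]$, and \emph{uniformly smooth} if
$\mathfrak s(\varepsilon)/\varepsilon\to0$ as $\varepsilon\searrow0$.
\end{definition}

The triangle inequality always gives $\mathfrak d(\varepsilon)\ge0$ and
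$\mathfrak s(\varepsilon)\le\varepsilon$. We show that both bounds are attained,
which implies Theorem~\ref{thm:uniform}. This sharpens~\cite[Theorem~2.5]{GHL},
where $\mathfrak d(\varepsilon)=0$ and $\mathfrak s(\varepsilon)\ge\varepsilon/2$
are proved for $0<\varepsilon<1$.

\begin{theorem}\label{thm:moduli}
If $H$ is weakly norming, then the moduli of $\|\cdot\|_{r(H)}$ satisfy
$\mathfrak d(\varepsilon)=0$ for $0<\varepsilon<2$ and
$\mathfrak s(\varepsilon)=\varepsilon$ for $\varepsilon>0$.
\end{theorem}

The following notation serves both this section and the next. For a graph $F$ and
a real symmetric $q\times q$ matrix $A$, let
\[
  \hom(F,A):=\sum_{\varphi\colon V(F)\to[q]}\ \prod_{uv\in E(F)}
  A_{\varphi(u)\varphi(v)} .
\]
For each $q$, fix a partition of $\Omega$ into sets $\Omega_1,\dots,\Omega_q$ of
measure $1/q$, and let $W_A$ equal $A_{ij}$ on $\Omega_i\times\Omega_j$. Writing
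$\otimes$ for the Kronecker product, we have
\begin{equation}\label{eq:basic}
  t(F,W_A)=q^{-v(F)}\hom(F,A),\qquad
  \hom(F,A\otimes B)=\hom(F,A)\hom(F,B).
\end{equation}
The second identity holds because a map into a product of two index sets is a
pair of maps, and its weight is the product of their weights.

Let $M=\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ and
$S_n:=W_{M^{\otimes n}}$, so that $S_n$ takes the values $\pm1$.

\begin{lemma}\label{lem:limit}
For all $a,b\in\mathbb R$, we have $t(H,a+bS_n)\to a^{e(H)}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Expanding the product over the edges and using~\eqref{eq:basic} gives
\[
  t(H,a+bS_n)=\sum_F a^{e(H)-e(F)}\,b^{e(F)}\,t(F,S_1)^n ,
\]
where $F$ runs over the spanning subgraphs of $H$. The edgeless one contributes
$a^{e(H)}$. If $F$ has an edge $uv$, then $t(F,S_1)$ is an average of signs in
which both signs occur. Indeed, sending every vertex to $1$ gives $+1$, while
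sending just $u$ and $v$ to $2$ gives $-1$. So $|t(F,S_1)|<1$, and the term of
$F$ tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moduli}]
Write $\|\cdot\|=\|\cdot\|_{r(H)}$. The functions $U_n:=1+S_n$ and $V_n:=1-S_n$
are non-negative and have disjoint supports. Hence, for $\alpha,\beta\in\mathbb R$,
\[
  |\alpha U_n+\beta V_n|=(|\alpha|+|\beta|)+(|\alpha|-|\beta|)S_n ,
\]
and Lemma~\ref{lem:limit} gives $\|\alpha U_n+\beta V_n\|\to|\alpha|+|\beta|$. In
particular, $\|U_n\|$ and $\|V_n\|$ tend to $1$. The unit vectors
$x_n:=U_n/\|U_n\|$ and $y_n:=V_n/\|V_n\|$ are therefore within $o(1)$ of $U_n$
and $V_n$, so that
\[
  \|x_n\pm\varepsilon y_n\|\to1+\varepsilon
  \qquad\text{for every }\varepsilon>0 .
\]
This gives $\mathfrak s(\varepsilon)=\varepsilon$. Since $\|x_n-y_n\|$ and
$\|x_n+y_n\|$ both tend to $2$, it also gives $\mathfrak d(\varepsilon)=0$ for
every $\varepsilon\in(0,2)$.
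\end{proof}

\section{Components of (semi-)norming and weakly norming graphs}\label{sec:components}

Isolated vertices do not affect $t(H,\cdot)$, so in this section we assume that
$H$ has none. Let $m=e(H)$. For a non-negative symmetric matrix $A$, put
$N(A):=\hom(H,A)^{1/m}$. We write $A\oplus B$ for the block-diagonal matrix with
blocks $A$ and $B$.

\begin{proposition}\label{prop:sum}
Suppose that
\begin{equation}\label{eq:sum}
  N(A\oplus B)\le N(A)+N(B)
\end{equation}
for all non-negative symmetric matrices $A$ and $B$. Then all components of $H$
are isomorphic.
\end{proposition}

\begin{proof}
Let $F_1,\dots,F_k$ be the components, where $F_1$ has the most vertices. Then
$\hom(H,A)=\prod_i\hom(F_i,A)$. As $F_i$ is connected, a map of non-zero weight
sends it into a single block, so $\hom(F_i,A\oplus B)=\hom(F_i,A)+\hom(F_i,B)$.

Suppose that $N(A)=1$. Then $A^{\otimes n}$ and the $1\times1$ matrix $(1)$ both
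have $N=1$, so~\eqref{eq:sum} gives
\begin{equation}\label{eq:key}
  \prod_{i=1}^k\bigl(1+\hom(F_i,A)^n\bigr)
  =\hom\bigl(H,(1)\oplus A^{\otimes n}\bigr)\le2^m
  \qquad\text{for all }n\ge1 .
\end{equation}
Thus none of the non-negative numbers $\hom(F_i,A)$ exceeds $1$. Their product is
$1$, so they all equal $1$. By rescaling,
\[
  \hom(F_i,A)=N(A)^{e(F_i)}\qquad\text{whenever }N(A)>0 .
\]
For the $2\times2$ identity matrix this reads $2=2^{k\,e(F_i)/m}$, so $e(F_i)$
does not depend on $i$. Consequently $\hom(F_i,A)=\hom(F_1,A)$ for every
symmetric $A$ with positive entries.

Now index $A$ by $V(F_1)$ and treat its entries $A_{uv}=A_{vu}$ as variables. The
polynomials $\hom(F_i,A)$ and $\hom(F_1,A)$ agree on a non-empty open set, so
they have the same coefficients. The monomial $\prod_{uv\in E(F_1)}A_{uv}$ occurs
in the second, thanks to the identity map, and hence in the first. This means
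that some $\varphi\colon V(F_i)\to V(F_1)$ maps $E(F_i)$ bijectively onto
$E(F_1)$. Every vertex of $F_1$ lies in an edge, so $\varphi$ is surjective. As
$v(F_i)\le v(F_1)$, it is bijective, and therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
If $H$ consists of $k$ disjoint copies of $F$, then $\cW_H=\cW_F$ and
$t(H,W)=t(F,W)^k$ by the Fubini--Tonelli theorem. So $H$ and $F$ define the same
two functionals, and $H$ has $\mathcal P$ if and only if $F$ does. It remains to
show that $\mathcal P$ implies~\eqref{eq:sum}.

On non-negative symmetric $q\times q$ matrices, the map $A\mapsto W_A$ is
additive, and
\[
  \|W_A\|_H=\|W_A\|_{r(H)}=q^{-v(H)/m}N(A).
\]
Each of the three properties thus gives the triangle inequality for $N$ on such
matrices. Since $H$ has no isolated vertices, adding a zero block does not change
$N$. Hence
\[
  N(A\oplus B)\le N(A\oplus0)+N(0\oplus B)=N(A)+N(B).\qedhere
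\]
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:sum} has a converse. If $H$ consists of copies of a
connected graph $F$ with $p\ge1$ edges, then $N(A)=\hom(F,A)^{1/p}$,
and~\eqref{eq:sum} is just $(x+y)^{1/p}\le x^{1/p}+y^{1/p}$. So~\eqref{eq:sum} is
exactly the part of the triangle inequality that is responsible for
Theorem~\ref{thm:factor}. It is much weaker than being weakly norming or
dominating, since it holds for every connected graph, bipartite or not.

The value of the bound in~\eqref{eq:key} played no role. The proposition
therefore remains true under the hypothesis $N(A\oplus B)\le C\,(N(A)+N(B))$, for
any constant $C$ independent of $A$ and $B$. In other words, a graph with two
non-isomorphic non-singleton components violates the triangle inequality by an
arbitrarily large factor, even on non-negative step functions with disjoint
supports.

\end{document}
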